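\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Erd\H{o}s-Tur\'an for several arcs and in fixed degree]{The Sharp Erd\H{o}s-Tur\'an Inequality for Several Arcs and in Fixed Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shu and Wang proved that the excess of roots of a polynomial in a sector is at most $\sqrt{2\cH}$, where $\cH$ is the height, and that the constant is optimal. We show that the same bound controls any number of disjoint sectors at once: the squares of their excesses sum to at most $2\cH$. This follows from an explicit lower bound for the height, which is optimal for two sectors with arbitrary excesses and for any number of sectors with equal excesses. We also treat each fixed degree $n$. Among polynomials of discrepancy at least $k/n$, with $k$ an integer, every normalized $L^p$ norm is minimized by a polynomial with a $k$-fold root, and for $p=2$ we find the minimum in closed form.
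\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main Results and Consequences}
The inequality of Erd\H{o}s and Tur\'an \cite{ET} says that a polynomial which is small on the unit circle cannot have too many roots in one sector. Our goal is to determine how much room it has for several crowded sectors, and to find the exact form of the inequality when the degree is fixed.

Throughout, $f(z)=\sum_{j=0}^n a_jz^j\in\mathbb C[z]$ with $n\ge1$ and $a_0a_n\ne0$. Its roots have angles $2\pi\theta_1,\dots,2\pi\theta_n$, where $\theta_j\in\bT=\mathbb R/\mathbb Z$. For $E\subset\bT$, let $N_f(E)$ count the $\theta_j$ in $E$. An \emph{arc} is a closed interval $I\subsetneq\bT$, possibly a single point, and its \emph{excess} is $N_f(I)/n-|I|$. The \emph{discrepancy} $\cD[f]$ is the largest excess of an arc. The \emph{height} is
\[
\cH[f]=\frac1n\log\frac{\|f\|_\infty}{\sqrt{|a_0a_n|}},
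\]
where $\|\cdot\|_p$ is the $L^p$ norm for the uniform probability measure on $|z|=1$. Shu and Wang \cite{SW} proved the sharp inequality
\begin{equation}\label{eq:SW}
\cD[f]^2\le 2\,\cH[f].
\end{equation}

For $d_1,\dots,d_r\ge0$ with $\sum d_i\le1$, put
\[
\cB(d_1,\dots,d_r)=\int_0^1\artanh\Big(\sum_{i=1}^r(d_i-t)_+\Big)\,dt .
\]
Since $\artanh x\ge x$, we have $\cB(d_1,\dots,d_r)\ge\frac12\sum d_i^2$. Our main theorem is as follows.

\begin{theorem}[Several Arcs]\label{thm:main}
Let $I_1,\dots,I_r$ be pairwise disjoint arcs with excesses $d_1,\dots,d_r\ge0$. Then
\begin{equation}\label{eq:main}
\cH[f]\ge\cB(d_1,\dots,d_r),
\end{equation}
and in particular
\begin{equation}\label{eq:squares}
d_1^2+\dots+d_r^2\le2\,\cH[f].
\end{equation}
These bounds are sharp in the following sense.
\begin{enumerate}
\item[(i)] Let $d_i>0$ and $\sum d_i\le1$. If $r\le2$, or if all $d_i$ are equal, there are polynomials and disjoint arcs whose excesses tend to $d_1,\dots,d_r$ while the height tends to $\cB(d_1,\dots,d_r)$.
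\item[(ii)] For any $r$ and $e_1,\dots,e_r>0$, there are polynomials and disjoint arcs for which $d_1:\dots:d_r$ tends to $e_1:\dots:e_r$ and $\sum d_i^2/\cH[f]$ tends to $2$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:SW} is what remains of \eqref{eq:squares} when all terms but one are dropped. The bound is elementary to evaluate. With
\[
\Phi(d)=\tfrac12\big[(1+d)\log(1+d)+(1-d)\log(1-d)\big]=\tfrac{d^2}2+\tfrac{d^4}{12}+\cdots,
\]
we have
\[
\cB(d_1,d_2)=\tfrac12\big[\Phi(d_1+d_2)+\Phi(d_1-d_2)\big],\qquad
\cB(\underbrace{d,\dots,d}_{r})=\tfrac1r\Phi(rd).
\]

Let $\cD_r[f]$ be the supremum of $\big|N_f(E)/n-|E|\big|$ over unions $E$ of at most $r$ intervals. Summing \eqref{eq:SW} gives $\cD_r[f]\le r\sqrt{2\cH[f]}$. The correct factor is $\sqrt r$.

\begin{corollary}[Unions of Arcs]\label{cor:union}
For every $r\ge1$ we have $\Phi(\cD_r[f])\le r\,\cH[f]$, and hence $\cD_r[f]\le\sqrt{2r\,\cH[f]}$. The first inequality is optimal for every $r$ and every value of $\cD_r$ in $(0,1]$.
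\end{corollary}

The bound \eqref{eq:SW} is sharp only as $n\to\infty$. For $z^n-1$ it gives $n\cD\le\sqrt{2n\log2}$, whereas $n\cD=1$. Our second theorem is exact in each degree.

\begin{theorem}[Fixed Degree]\label{thm:degree}
Let $1\le k\le n$ be integers and $1\le p\le\infty$. Among polynomials of degree $n$ with $\cD[f]\ge k/n$, the minimum of $\|f\|_p/\sqrt{|a_0a_n|}$ is attained by a polynomial that has all its roots on the unit circle and is divisible by $(z-1)^k$. For $p=2$, every $f$ with $\cD[f]\ge k/n$ satisfies
\begin{equation}\label{eq:L2}
\frac{|a_0|^2+\dots+|a_n|^2}{2|a_0a_n|}\ \ge\ \prod_{j=1}^{k-1}\frac{n+j}{n-j},
\end{equation}
and equality is attained for every $n$ and $k$.
\end{theorem}

In particular $k(k-1)\le n\log\big(\|f\|_2^2/(2|a_0a_n|)\big)$ for $k=\lfloor n\cD[f]\rfloor$. Applying this to high powers of $f$ recovers \eqref{eq:SW}. Both theorems rest on an inequality for roots that share an angle.

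\begin{theorem}[Several Rays]\label{thm:rays}
Let $x_1,\dots,x_r\in\bT$ be distinct and let $k_i\le N_f(\{x_i\})$ be nonnegative integers. Put $s_j=\sum_i(k_i-j)_+$. Then
\begin{equation}\label{eq:rays}
\frac{|a_0|^2+\dots+|a_n|^2}{2|a_0a_n|}\ \ge\ \prod_{j\ge1}\frac{n+s_j}{n-s_j}.
\end{equation}
Equality is attained for $r=1$, and for $r=2$ whenever $n-k_1-k_2$ is even.
\end{theorem}

Theorem \ref{thm:main} also has a version that is informative when $\|f\|_\infty/\sqrt{|a_0a_n|}$ is close to its least value $2$.

\begin{corollary}\label{cor:small}
For pairwise disjoint arcs $I_1,\dots,I_r$,
\[
\sum_{i=1}^r\big(N_f(I_i)-n|I_i|-1\big)_+^2\le 2n\log\frac{\|f\|_\infty}{2\sqrt{|a_0a_n|}} .
\]
\end{corollary}

\subsection{Questions and History}
Erd\H{o}s and Tur\'an obtained $\cD\le C\sqrt{\cH}$ with $C=16$. The constant was lowered by Ganelius \cite{Ga}, Soundararajan \cite{So} and Carneiro et al.\ \cite{AIM}. Amoroso and Mignotte \cite{AM} showed that $C\ge\sqrt2$, and Shu and Wang \cite{SW} proved that $\sqrt2$ is admissible. Very recently, Carneiro and Milinovich \cite{CM} gave a short proof of \eqref{eq:SW}. They also found the sharp constant for Mignotte's height \cite{Mi}, which is an average of $\log^+|f|$. These results concern a single arc and a constant independent of the degree. We do not consider Mignotte's height here.

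Bounds for the numbers of positive and negative roots in terms of $\|f\|_2$ go back to Schur \cite{Sc} and Szeg\H{o} \cite{Sz34}. The case of one ray or two opposite rays in Theorem \ref{thm:rays} belongs to that classical theory, and we claim no novelty for it. The new points are that the rays may be arbitrary in number and position, and that arcs can replace them. Polynomials of least sup norm with a prescribed multiple root were studied by Lachance, Saff and Varga \cite{LSV}; see \cite{TV} for several prescribed roots.

Two questions are left open. We do not determine the least height for three or more unequal excesses, and we do not claim that \eqref{eq:main} gives it. We also expect \eqref{eq:rays} to hold for disjoint arcs with $N_f(I_i)-n|I_i|\ge k_i$. This would contain both \eqref{eq:main} and \eqref{eq:L2}, but we prove it only for one arc and for arcs that are points.

\subsection{Methods}
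\subsubsection{Reduction to the Circle}
For $|z|=1$ and $R>0$ we have $|z-Re^{2\pi i\theta}|\ge\sqrt R\,|z-e^{2\pi i\theta}|$. Hence, as Schur observed,
\[
\frac{|f(z)|}{\sqrt{|a_0a_n|}}\ge\prod_j|z-e^{2\pi i\theta_j}|\qquad(|z|=1).
\]
So we assume from now on that $f$ is monic with all roots on the unit circle.

\subsubsection{Lowering Multiplicities}
When the $L^2$ norm is stationary under motions of the roots, a first order operator of Darboux type lowers every multiplicity by one and multiplies the norm by an explicit factor. Induction then gives Theorem \ref{thm:rays}.

\subsubsection{From Arcs to Points}
The excess of an arc is the difference of the values of a sawtooth sum at its endpoints. We treat each endpoint separately, and the resulting extremal problem concentrates mass at that endpoint. For one arc this gives Theorem \ref{thm:degree}, by an interlacing argument in the spirit of \cite{PZ}.

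For several arcs we work with measures and concentrate one arc at a time, keeping the others fixed. From \cite{SW} we borrow sediment distributions and microscopic diffusion. We also use two principles familiar from partial balayage and the divisible sandpile \cite{GS,LP}: sweeping is monotone, and it can be done in stages. That a monotone, mass preserving map contracts $L^1$ is an idea of Crandall and Tartar \cite{CT}. Each concentration loses a factor $1+|I|$, which we remove by passing to $f(z^K)$ with $K\to\infty$.

\subsection{Notations and Preliminaries}
We write $\mathbf 1$ for Lebesgue measure on $\bT$ and $\|\alpha\|$ for the total variation of a measure $\alpha$. Measures are positive unless stated otherwise. The potential
\[
u_\alpha(x)=\int\log|2\sin\pi(x-y)|\,d\alpha(y)
\]
is upper semicontinuous and at most $\|\alpha\|\log2$, and $u_{\mathbf 1}=0$. For a probability measure $\rho$ we put $\cH[\rho]=\max u_\rho$, and we call $\rho(I)-|I|$ the excess of $I$. If $\rho_f=\frac1n\sum\delta_{\theta_j}$, then $\cH[\rho_f]=\cH[f]$.

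For $0<\tau<1$ let $L_\tau(x)=\log|1-\tau e^{2\pi ix}|$. Then $L_\tau*\rho$ is the Poisson integral of $u_\rho$, and $\log|2\sin\pi x|\le L_\tau(x)-\frac12\log\tau$. Therefore
\begin{equation}\label{eq:poisson}
L_\tau*\rho\le\operatorname{ess\,sup}u_\rho,\qquad u_\rho\le L_\tau*\rho-\tfrac12\log\tau .
\end{equation}
It follows that $\cH[\rho]=\operatorname{ess\,sup}u_\rho=\sup_\tau\max L_\tau*\rho$. In particular $\cH$ is lower semicontinuous under weak convergence.

Let $S$ be the function of period $1$ with $S(x)=\frac12-x$ on $[0,1)$, and put $v_\rho(x)=\int S(x-y)\,d\rho(y)$. Its left limit is $v_\rho(x-)=-\int S(y-x)\,d\rho(y)$, and
\begin{equation}\label{eq:saw}
\rho([a,b])-(b-a)=v_\rho(b)-v_\rho(a-)\qquad(a\le b<a+1).
\end{equation}

Finally, $\cT_N$ is the space of real valued combinations of $e^{\pi ijx}$ with $|j|\le N$ and $j\equiv N\pmod 2$. A nonzero element has at most $N$ zeros in $\bT$, and its number of sign changes has the parity of $N$. For $t\in\mathbb R^N$ put
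\[
T_t(x)=\prod_{j=1}^N2\sin\pi(x-t_j)\in\cT_N .
\]
The coefficient of $e^{\pi iNx}$ in $T_t$ is $i^{-N}e^{-\pi i\sum t_j}$. Every element of $\cT_N$ with $N$ zeros is a real multiple of some $T_t$, and $|f(e^{2\pi ix})|=|T_\theta(x)|$.

\subsection{Organization of Contents}
Sections \ref{sec:rays} and \ref{sec:degree} prove Theorems \ref{thm:rays} and \ref{thm:degree}. Section \ref{sec:arcs} replaces an arc by a Dirac mass. Section \ref{sec:final} deduces Theorem \ref{thm:main} and the two corollaries.

\section{Minimizers with Prescribed Multiplicities}\label{sec:rays}
In this section we prove Theorem \ref{thm:rays}. We first establish the inequality and then construct polynomials that attain it.

\subsection{A Descent Step}
\begin{lemma}\label{lem:descent}
Let $T(x)=\prod_{j=1}^\ell(2\sin\pi(x-y_j))^{m_j}$, where the $y_j\in\bT$ are distinct, $m_j\ge1$ and $\sum m_j=n$. Put $s=n-\ell$ and $C_j(x)=\cot\pi(x-y_j)$. Suppose that $\int_\bT T^2C_j\,dx=0$ for all $j$. Then
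\[
T^\flat=\frac{T}{n+s}\sum_{j=1}^\ell(2m_j-1)\,C_j
\]
equals $\pm T_t$ for some $t\in\mathbb R^n$, vanishes to order $m_j-1$ at $y_j$, and satisfies
\[
\|T^\flat\|_2^2=\frac{n-s}{n+s}\,\|T\|_2^2 .
\]
\end{lemma}
\begin{proof}
The numbers $c_j=(2m_j-1)/(n+s)$ are positive and sum to $1$. Each $TC_j$ lies in $\cT_n$, and its top coefficient is $i$ times that of $T$. So the same holds for $T^\flat$. The function $\sum c_jC_j$ has a simple pole at each $y_j$ and a zero in each of the $\ell$ gaps between them. Hence $T^\flat$ has $n$ zeros, and the first two claims follow.

Write $\langle g\rangle=\int T^2g\big/\int T^2$, so that $\langle C_j\rangle=0$. For $i\ne j$ the identity
\[
C_iC_j=-1+\cot\pi(y_i-y_j)\,(C_i-C_j)
\]
gives $\langle C_iC_j\rangle=-1$. Next, $T'=\pi T\sum m_iC_i$ and $C_j'=-\pi(1+C_j^2)$. The function $T^2C_j$ is smooth and periodic, so its derivative has integral zero. This means that
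\[
0=\Big\langle2C_j\sum_i m_iC_i-1-C_j^2\Big\rangle=(2m_j-1)\langle C_j^2\rangle-2(n-m_j)-1 .
\]
Thus $\langle C_j^2\rangle=-1+2n/(2m_j-1)$, and
\[
\Big\langle\Big(\sum_jc_jC_j\Big)^2\Big\rangle=-1+\sum_j\frac{2n\,c_j^2}{2m_j-1}=-1+\frac{2n}{n+s}=\frac{n-s}{n+s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:rays}]
Discard the $k_i$ equal to $0$, and append entries equal to $1$ until $\sum k_i=n$. This does not change the $s_j$. Let $\cN(k)$ be the minimum of $\|T\|_2^2$ over all
\[
T(x)=\prod_i(2\sin\pi(x-x_i))^{k_i},
\]
where the $x_i$ now range freely over $\bT$ and may coincide. We show $\cN(k)\ge2\prod_j(n+s_j)/(n-s_j)$ by induction on $\max k_i$. If all $k_i=1$, the product is $1$ and the claim is Parseval's identity.

Otherwise take a minimizer $T$. Differentiating $\|T\|_2^2$ in $x_i$ gives $\int T^2\cot\pi(x-x_i)\,dx=0$, so Lemma \ref{lem:descent} applies. The multiplicity $m_j$ of a zero $y_j$ of $T$ satisfies $m_j-1\ge\sum_{x_i=y_j}(k_i-1)$. Hence $s\ge s_1$, and $\pm T^\flat$ is a competitor for $\cN(k')$, where $k'$ is the list $(k_i-1)$ completed as above. Therefore
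\[
\cN(k)\ge\frac{n+s_1}{n-s_1}\,\cN(k').
\]
The numbers attached to $k'$ are $s_2,s_3,\dots$, which closes the induction.
\end{proof}

\subsection{Construction of Minimizers}\label{ssec:jacobi}
Fix $n$. Let $k_1\ge k_2\ge0$ with $k_1\ge1$ and $n=k_1+k_2+2m$ for an integer $m\ge0$. Let $P$ be the monic Jacobi polynomial of degree $m$ for the weight $(1-y)^{k_1-1/2}(1+y)^{k_2-1/2}$ on $[-1,1]$, and put
\begin{equation}\label{eq:jacobi}
f_{k_1,k_2}(z)=(z-1)^{k_1}(z+1)^{k_2}(2z)^mP\Big(\frac{z+z^{-1}}2\Big).
\end{equation}
This polynomial is monic of degree $n$, with all roots on the unit circle. The substitution $y=\cos2\pi x$ and the formula for the norm of $P$ \cite[(4.3.3), (4.21.6)]{Sz} give
\[
J(k_1,k_2):=\|f_{k_1,k_2}\|_2^2=\frac{4^n}{\pi}\,
\frac{m!\,\Gamma(m+k_1+\frac12)\,\Gamma(m+k_2+\frac12)\,\Gamma(m+k_1+k_2)}{(n-1)!\;n!}.
\]
If $k_1=1$, the duplication formula gives $J=2$. If $k_1\ge2$, then
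\[
\frac{J(k_1,k_2)}{J(k_1-1,k_2-1)}=\frac{m+k_1+k_2-1}{m+1}\quad(k_2\ge1),\qquad
\frac{J(k_1,0)}{J(k_1-1,1)}=\frac{m+k_1-\frac12}{m+\frac12}.
\]
In both cases the ratio is $(n+s_1)/(n-s_1)$, and the pair in the denominator has the sequence $s_2,s_3,\dots$. By induction $f_{k_1,k_2}$ gives equality in \eqref{eq:rays}. For $r=1$, choose $k_2\in\{0,1\}$ so that $n-k_1-k_2$ is even; this choice does not affect the $s_j$. Theorem \ref{thm:rays} is proved.

\section{Minimizers with Prescribed Discrepancy}\label{sec:degree}
In this section we deduce Theorem \ref{thm:degree} from the following one-sided statement.

\begin{proposition}\label{prop:discrete}
Let $1<p<\infty$ and $1\le k\le n$. If $t$ minimizes $\|T_t\|_p$ on the set
\[
\Big\{t\in[0,1]^n:\ \sum t_j\le\tfrac12(n-k)\Big\},
\]
then $T_t$ has a zero of multiplicity at least $k$ at $0$.
\end{proposition}
\begin{proof}
Replace each coordinate equal to $1$ by $0$; the result is still a minimizer. Let $t_1,\dots,t_N\in(0,1)$ be the nonzero coordinates. We must show $N\le n-k$, and we may assume $N\ge1$. Put
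\[
R(x)=\prod_{j=1}^N2\sin\pi(x-t_j),\qquad \omega(x)=|2\sin\pi x|^{p(n-N)} .
\]

\textbf{The zeros of $R$ are simple.} Suppose $t_1=t_2$. Replacing them by $t_1\pm\epsilon$ preserves the constraint and multiplies $T_t$ by $1-\eta/\sin^2\pi(x-t_1)$, where $\eta=\sin^2\pi\epsilon$. At $\eta=0$ the derivative of the $p$-th power of the norm is $-p\int|T_t|^p/\sin^2\pi(x-t_1)\,dx<0$. This contradicts minimality.

\textbf{Orthogonality.} Let $P\in\cT_{N-2}$, with $\cT_{-1}=\{0\}$. For small real $\epsilon$, the function $R+\epsilon P$ has $N$ simple zeros $t_j'$ close to the $t_j$, and its top coefficient is that of $R$. So it equals $T_{t'}$, and $\sum t_j'=\sum t_j$. With $\varphi(y)=|y|^{p-1}\operatorname{sgn}y$, minimality gives
\begin{equation}\label{eq:orth}
\int_\bT\omega\,\varphi(R)\,P\,dx=0\qquad(P\in\cT_{N-2}).
\end{equation}
Since $\omega$ is even, $R^*(x)=R(-x)$ also satisfies \eqref{eq:orth}.

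\textbf{Interlacing.} Suppose $R$ and $R^*$ are not proportional, and let $c\in\mathbb R$. The function $\varphi(R)-\varphi(c)\varphi(R^*)$ has the sign of $R-cR^*$ and is orthogonal to $\cT_{N-2}$ with weight $\omega$. If $R-cR^*$ had fewer than $N$ sign changes, it would have at most $N-2$ by parity. The product of $\sin\pi(x-y)$ over these points $y$ would lie in $\cT_{N-2}$ and violate the orthogonality. So every nonzero combination of $R$ and $R^*$ has $N$ simple zeros. Their Wronskian therefore never vanishes, and the zeros $t_j$ of $R$ strictly interlace with the zeros $1-t_j$ of $R^*$ in $(0,1)$. Consequently
\[
\Big|\sum_{j=1}^N t_j-\sum_{j=1}^N(1-t_j)\Big|<1 .
\]
This is also true when $R$ and $R^*$ are proportional. Hence $\frac12(N-1)<\sum t_j\le\frac12(n-k)$, which gives $N\le n-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Suppose $[a,b]$ has excess at least $k/n$. By \eqref{eq:saw},
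\[
\sum_jS(b-\theta_j)+\sum_jS(\theta_j-a)\ge k .
\]
One of the two sums is at least $k/2$. Let $t_j$ be the fractional part of $b-\theta_j$ or of $\theta_j-a$ accordingly. Then $\sum t_j\le\frac12(n-k)$ and $\|T_t\|_p=\|f\|_p$.

For $1<p<\infty$, Proposition \ref{prop:discrete} now gives a monic $g$ of degree $n$ with roots on the unit circle, divisible by $(z-1)^k$, such that $\|g\|_p\le\|f\|_p$. Such polynomials $g$ form a compact family, and they all satisfy $\cD[g]\ge k/n$. This proves the first assertion for these $p$. The cases $p=1$ and $p=\infty$ follow by taking limits in this family. Finally, \eqref{eq:L2} and its case of equality come from Theorem \ref{thm:rays} with $r=1$.
\end{proof}

\section{From Arcs to Dirac Masses}\label{sec:arcs}
The goal of this section is to concentrate the excess of one arc at a point, without raising the height and without removing prescribed masses elsewhere.

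\begin{proposition}\label{prop:concentrate}
Let $\rho$ be a probability measure and let $I=[a,b]$ be an arc with excess $d>0$. Let $\beta\le\rho$ be a finite sum of Dirac masses located outside $I$. Then there are $x\in\{a,b\}$ and a probability measure $\rho^*$ such that
\[
\rho^*\ge\beta+\frac{d}{1+|I|}\,\delta_x,\qquad\cH[\rho^*]\le\cH[\rho].
\]
\end{proposition}

\subsection{Sediment Distributions}
A \emph{source} is a measure $\alpha$ with $\|\alpha\|\le1$ that is the sum of finitely many Dirac masses and a continuous nonnegative density. We extend potentials to the plane by $u_\alpha(z)=\int\log|z-e^{2\pi iy}|\,d\alpha(y)$. We use four known facts.
\begin{itemize}
\item[(P1)] For each source $\alpha$ there is a unique measure $\hat\alpha$ of mass $1-\|\alpha\|$ such that $u_{\alpha+\hat\alpha}=\cH[\alpha+\hat\alpha]$ on $\supp\hat\alpha$. It has finite energy, and $u_{\hat\alpha}$ is finite everywhere. This is the weighted equilibrium measure \cite[Theorems I.1.3 and I.3.3]{ST}, called the sediment distribution in \cite[\S2.3]{SW}. The exceptional sets in \cite{ST} are removed by \eqref{eq:poisson}.
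\item[(P2)] If $\mu$ and $\gamma$ have the same positive mass, $\mu$ has finite energy, and $u_\gamma\le u_\mu+c$ on $\supp\mu$, then this inequality holds throughout $\mathbb C$. This is the principle of domination \cite[Theorem II.3.2]{ST}.
\item[(P3)] If $u_\gamma\le u_\mu+c$ in a domain where both potentials are finite, then $\gamma\le\mu$ on the part of that domain where equality holds. This is de la Vall\'ee Poussin's theorem \cite[Theorem IV.4.5]{ST}.
\item[(P4)] For $0<m\le1$ we have $\widehat{m\delta_x}=\mathbf 1-\sigma_{m,x}$, where $\sigma_{m,x}$ has the density
\[
\sigma_{m,x}(y)=1-\sqrt{\Big(1-\frac{m^2}{\sin^2\pi(y-x)}\Big)_+}.
\]
Moreover $\cH[m\delta_x+\widehat{m\delta_x}]=(\frac12+o(1))m^2$ as $m\to0$. See \cite[\S3.2 and \S6.1]{SW}, where our $m$ is written $2m$.
\end{itemize}
Put $w_\alpha=\cH[\alpha+\hat\alpha]-u_{\alpha+\hat\alpha}$. This function is nonnegative on $\bT$, vanishes on $\supp\hat\alpha$, and is infinite at the atoms of $\alpha$. Note also that $\hat0=\mathbf 1$.

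\begin{lemma}\label{lem:monotone}
If $\alpha\le\alpha'$ are sources, then $w_\alpha\le w_{\alpha'}$ and $\widehat{\alpha'}\le\hat\alpha$.
\end{lemma}
\begin{proof}
We may assume $\|\alpha\|<1$. The measure $\gamma=\alpha'-\alpha+\widehat{\alpha'}$ has the same mass as $\hat\alpha$. Away from the atoms of $\alpha$,
\[
w_{\alpha'}-w_\alpha=u_{\hat\alpha}+c-u_\gamma
\]
for a constant $c$. The left side is nonnegative on $\supp\hat\alpha$. By (P2), $u_\gamma\le u_{\hat\alpha}+c$ in $\mathbb C$, and so $w_\alpha\le w_{\alpha'}$. On $\supp\widehat{\alpha'}$ both $w_{\alpha'}$ and $w_\alpha$ now vanish, so $u_\gamma=u_{\hat\alpha}+c$ there. Apply (P3) in the plane with the atoms of $\alpha'$ removed. It gives $\widehat{\alpha'}\le\gamma\le\hat\alpha$ on $\supp\widehat{\alpha'}$.
\end{proof}

For the rest of this section, fix $\beta$ as in Proposition \ref{prop:concentrate}. For $0\le m\le1-\|\beta\|$ and $x\in\bT$, put
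\[
\mu_{m,x}=(\beta+m\delta_x)^{\wedge},\qquad\rho_{m,x}=\beta+m\delta_x+\mu_{m,x}.
\]

\begin{lemma}\label{lem:slide}
Let $m>0$. The measure $\mu_{m,x}$ has no mass within distance $\frac1\pi\arcsin m$ of $x$, and
\[
\|\mu_{m,x}-\mu_{m,x'}\|\le2|x-x'| .
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:monotone} gives $\mu_{m,x}\le\mathbf 1-\sigma_{m,x}$, which proves the first claim.

For the second, we first check that $\mu_{m,x}=(\beta+\sigma_{m,x})^{\wedge}$. Since $u_{\mathbf 1}=0$, away from $x$ and the atoms of $\beta$ we have
\[
u_{\beta+\sigma_{m,x}+\mu_{m,x}}=u_{\rho_{m,x}}-u_{m\delta_x+\mathbf 1-\sigma_{m,x}}=c-\big(w_{\beta+m\delta_x}-w_{m\delta_x}\big)
\]
for a constant $c$. By Lemma \ref{lem:monotone} the bracket is nonnegative and vanishes on $\supp\mu_{m,x}$. The assertion follows from \eqref{eq:poisson} and the uniqueness in (P1).

Now let $\alpha=\beta+\min(\sigma_{m,x},\sigma_{m,x'})$. By Lemma \ref{lem:monotone}, both $\hat\alpha-\mu_{m,x}$ and $\hat\alpha-\mu_{m,x'}$ are positive measures, each of mass $\frac12\|\sigma_{m,x}-\sigma_{m,x'}\|$. Hence $\|\mu_{m,x}-\mu_{m,x'}\|\le\|\sigma_{m,x}-\sigma_{m,x'}\|$. The density $\sigma_{m,x}$ is unimodal with values in $[0,1]$, so its total variation is at most $2$. The last norm is therefore at most $2|x-x'|$.
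\end{proof}

\subsection{A One-Sided Problem}
The proof of the next lemma uses the microscopic diffusion of \cite[\S2.2]{SW}.

\begin{lemma}\label{lem:onesided}
Let $\rho\ge\beta$ be a probability measure and $x\in\bT$. There is an $m$ with $\cH[\rho_{m,x}]\le\cH[\rho]$ and $v_{\rho_{m,x}}(x)\ge v_\rho(x)$. There is also an $m$ with $\cH[\rho_{m,x}]\le\cH[\rho]$ and $v_{\rho_{m,x}}(x-)\le v_\rho(x-)$.
\end{lemma}
\begin{proof}
The second statement is the reflection of the first. As $S$ is upper semicontinuous, the probability measures $\nu\ge\beta$ with $v_\nu(x)\ge v_\rho(x)$ form a weakly compact set. Let $\nu$ minimize $\cH$ on it, and write $\nu=\beta+m\delta_x+\mu$ with $\mu(\{x\})=0$. By (P1) it suffices to show that $u_\nu=\cH[\nu]$ on $\supp\mu$. The point $x$ is not isolated in $\supp\mu$ and $u_\nu$ is upper semicontinuous, so we only need to consider points $y\ne x$.

Suppose $y\in\supp\mu\setminus\{x\}$ and $u_\nu(y)<\cH[\nu]$. Choose $\epsilon,c>0$ so that $J=[y-2\epsilon,y+2\epsilon]$ avoids $x$ and $u_\nu\le\cH[\nu]-c$ on $J$. Let $\eta\neq0$ be the restriction of $\mu$ to $(y-\epsilon,y+\epsilon)$. Let $\eta'$ be the measure on the two points $y\pm\epsilon$ with the same mass and barycenter, and put $\nu'=\nu-\eta+\eta'\ge\beta$. Since $S(x-\cdot)$ is affine on $J$, we have $v_{\nu'}(x)=v_\nu(x)$.

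Because $(\log|2\sin\pi t|)''\le-\pi^2$ for $t\notin\mathbb Z$, there is $c'>0$ with $u_{\nu'}\le u_\nu-c'$ outside $J$. So the potential of $(1-\lambda)\nu+\lambda\nu'$ is at most $\cH[\nu]-\lambda c'$ outside $J$. On $J$ it is at most $(1-\lambda)(\cH[\nu]-c)+\lambda\log2$. For small $\lambda>0$ this contradicts the minimality of $\nu$.
\end{proof}

\subsection{Comparison of the Two Endpoints}
\begin{proof}[Proof of Proposition \ref{prop:concentrate}]
Put $m=d/(1+|I|)$, so that $m\le\rho(I)\le1-\|\beta\|$. Let $m_b$ be given by the first part of Lemma \ref{lem:onesided} at $b$, and $m_a$ by the second part at $a$. If $m_b\ge m$ or $m_a\ge m$, we take $\rho^*=\rho_{m_b,b}$ or $\rho^*=\rho_{m_a,a}$. Suppose instead that both are less than $m$.

By Lemma \ref{lem:monotone}, $\mu_{m_b,b}-\mu_{m,b}$ is a positive measure of mass $m-m_b$, and it has no atoms because it is at most $\mathbf 1$. Passing from $\rho_{m_b,b}$ to $\rho_{m,b}$ moves this measure to $b$, the unique maximum point of $S(b-\cdot)$. Hence $v_{\rho_{m,b}}(b)>v_\rho(b)$. In the same way $v_{\rho_{m,a}}(a-)<v_\rho(a-)$. For $x\in I$ define
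\[
q(x)=\int S(x-y)\,d(\beta+\mu_{m,x})(y).
\]
Then \eqref{eq:saw} gives
\begin{equation}\label{eq:q}
d<v_{\rho_{m,b}}(b)-v_{\rho_{m,a}}(a-)=q(b)-q(a)+m .
\end{equation}

Let $a\le x<x'\le b$ with $x'-x<\frac1\pi\arcsin m$. The measure $\beta+\mu_{m,x}$ has mass $1-m$, none of it in $[x,x']$. Outside this interval $S(x'-y)=S(x-y)-(x'-x)$. Using Lemma \ref{lem:slide} and $|S|\le\frac12$, we get
\[
q(x')-q(x)=-(1-m)(x'-x)+\int S(x'-y)\,d(\mu_{m,x'}-\mu_{m,x})(y)\le m(x'-x).
\]
Summing over a fine partition of $I$ gives $q(b)-q(a)\le m|I|$. Now \eqref{eq:q} yields $d<m(1+|I|)=d$, a contradiction.
\end{proof}

\section{Between Polynomials and Measures}\label{sec:final}
In this section we carry Theorem \ref{thm:rays} over to measures and combine it with Proposition \ref{prop:concentrate}. We then prove sharpness and the corollaries.

\subsection{Discretization}
\begin{lemma}\label{lem:discretize}
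Let $\rho$ be a probability measure and $n\ge2$. There is a monic $f_n$ of degree $n$, with roots on the unit circle, such that $|\rho_{f_n}(I)-\rho(I)|\le1/n$ for every arc $I$ and
\[
\cH[f_n]\le\cH[\rho]+\frac{1+2\log2n}{n}.
\]
\end{lemma}
\begin{proof}
Let $F$ be a right continuous distribution function of the periodic lift of $\rho$ to $\mathbb R$. Define $\rho_{f_n}$ by the distribution function $F_n=\lfloor nF\rfloor/n$. The function $F-F_n$ is periodic with values in $[0,1/n)$, which gives the first claim. Take $\tau=1-1/n$. Integration by parts gives
\[
|L_\tau*(\rho_{f_n}-\rho)|\le\frac1n\int_\bT|L_\tau'|\,dx=\frac2n\log\frac{1+\tau}{1-\tau}\le\frac{2\log2n}n .
\]
The second claim follows from \eqref{eq:poisson}, since $-\frac12\log\tau\le1/n$.
\end{proof}

\begin{proposition}\label{prop:atoms}
If a probability measure satisfies $\rho\ge\sum_{i=1}^rm_i\delta_{x_i}$ with distinct $x_i$, then $\cH[\rho]\ge\cB(m_1,\dots,m_r)$.
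\end{proposition}
\begin{proof}
The function $G(t)=\artanh\sum_i(m_i-t)_+$ is nonincreasing. The polynomial $f_n$ of Lemma \ref{lem:discretize} has $k_i\ge nm_i-1$ roots at $e^{2\pi ix_i}$. Hence
\[
\frac12\log\frac{n+s_j}{n-s_j}=\artanh\frac{s_j}n\ge G\Big(\frac{j+1}n\Big).
\]
By Theorem \ref{thm:rays},
\[
\cH[f_n]\ge\frac1n\log\|f_n\|_2\ge\frac1n\sum_{j\ge1}G\Big(\frac{j+1}n\Big)\ge\int_{2/n}^1G(t)\,dt .
\]
Let $n\to\infty$.
\end{proof}

\subsection{Proof of Main Theorem}
\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:squares}]
We may assume that all $d_i>0$. Fix $K\ge1$ and let $\rho$ be the root distribution of $f(z^K)$, so that $\cH[\rho]=\cH[f]/K$. Each $I_i$ lifts to $K$ arcs of length less than $1/K$ and excess $d_i/K$. Call the resulting disjoint arcs $J_1,\dots,J_{Kr}$, and put $m_j=d_i/(K+1)$ when $J_j$ lies over $I_i$.

We construct points $x_j\in J_j$ and probability measures $\rho_j$, starting from $\rho_0=\rho$, such that
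\[
\rho_j\ge\sum_{i\le j}m_i\delta_{x_i}+\sum_{i>j}\rho|_{J_i},\qquad\cH[\rho_j]\le\cH[\rho].
\]
Given $\rho_{j-1}$, the excess of $J_j$ for $\rho_{j-1}$ is at least its excess for $\rho$. So we obtain $\rho_j$ by applying Proposition \ref{prop:concentrate} to $\rho_{j-1}$ and $J_j$ with
\[
\beta=\sum_{i<j}m_i\delta_{x_i}+\sum_{i>j}\rho|_{J_i},
\]
which is a finite sum of Dirac masses outside $J_j$. Proposition \ref{prop:atoms}, applied to $\rho_{Kr}$, now gives
\[
\frac{\cH[f]}K\ge\int_0^1\artanh\Big(K\sum_{i=1}^r\Big(\frac{d_i}{K+1}-t\Big)_+\Big)dt
=\frac1K\,\cB\Big(\frac{Kd_1}{K+1},\dots,\frac{Kd_r}{K+1}\Big).
\]
Multiply by $K$ and let $K\to\infty$. Monotone convergence gives \eqref{eq:main}, and \eqref{eq:squares} follows.
\end{proof}

Applying \eqref{eq:main} to the polynomials of Lemma \ref{lem:discretize} and letting $n\to\infty$, we also obtain its version for measures.

\begin{theorem}\label{thm:measure}
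If pairwise disjoint arcs have excesses $d_1,\dots,d_r\ge0$ for a probability measure $\rho$, then $\cH[\rho]\ge\cB(d_1,\dots,d_r)\ge\frac12\sum d_i^2$.
\end{theorem}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
(i) Let $d_1\ge d_2\ge0$ and $d_1>0$; the value $d_2=0$ covers $r=1$. For large $n$, choose $k_1\ge k_2\ge0$ with $nd_i-2\le k_i\le nd_i$ and $n-k_1-k_2$ even. Let $f$ be the polynomial \eqref{eq:jacobi}. The arcs $\{0\}$ and $\{\frac12\}$ have excesses $k_1/n$ and $k_2/n$. Since $\|f\|_\infty\le\sqrt{n+1}\,\|f\|_2$ and equality holds in \eqref{eq:rays},
\[
\cH[f]\le\frac{\log(2n+2)}{2n}+\frac1n\sum_{j\ge1}\artanh\frac{s_j}n\le\frac{\log(2n+2)}{2n}+\cB(d_1,d_2).
\]
Together with \eqref{eq:main}, this shows $\cH[f]\to\cB(d_1,d_2)$. For $r$ equal excesses $d$, take these polynomials for a single arc of excess $rd$ and replace $z$ by $z^r$. The heights tend to $\Phi(rd)/r=\cB(d,\dots,d)$.

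(ii) Put $x_i=i/r$ and $m_i=\epsilon e_i$. We have $\sigma_{m_i,x_i}(y)\le\min\big(1,m_i^2/\sin^2\pi(y-x_i)\big)$. Each $y$ is at distance at least $1/(2r)$ from all but one of the $x_i$, so $\sum_i\sigma_{m_i,x_i}\le1+C\epsilon^2$ for a constant $C$. With $\lambda=1/(1+C\epsilon^2)$,
\[
\rho=\mathbf 1+\lambda\sum_i\big(m_i\delta_{x_i}-\sigma_{m_i,x_i}\big)
\]
is therefore a probability measure. The arc $\{x_i\}$ has excess $\lambda m_i$. By (P4), $\cH[\rho]\le(\frac12+o(1))\sum m_i^2$ as $\epsilon\to0$. Lemma \ref{lem:discretize} with large $n$ gives the required polynomials.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary \ref{cor:union}]
By taking complements and closures, we see that $\cD_r[f]$ is the supremum of $d=\sum d_i$ over systems of at most $r$ disjoint arcs with excesses $d_i\ge0$. For such a system $\sum(d_i-t)_+\ge(d-rt)_+$, so \eqref{eq:main} gives $\cH[f]\ge\Phi(d)/r$. Optimality is Theorem \ref{thm:main}(i) with equal excesses.
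\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
The polynomial $g(z)=zf'(z)/n$ is monic of degree $n$. Its roots $\zeta_1,\dots,\zeta_n$ lie in the closed unit disk by the Gauss--Lucas theorem. Lax's theorem \cite{La} states that $\|f'\|_\infty\le\frac n2\|f\|_\infty$ when $f$ has no roots in the open disk, so $\|g\|_\infty\le\frac12\|f\|_\infty$. Let $\rho$ be the average of the harmonic measures of the $\zeta_j$ on the circle, a root on the circle contributing a Dirac mass. Then $nu_\rho=\log|g|$ on the circle, so
\[
n\cH[\rho]\le\log\big(\|f\|_\infty/2\big).
\]

For $z=e^{2\pi ix}$ we have
\[
\frac{g(z)}{f(z)}=\frac12-\frac{i}{2n}\sum_j\cot\pi(x-\theta_j).
\]
So $\arg(g/f)$ increases by $\pi$ between consecutive distinct roots of $f$. On the other hand, $\frac{d}{dx}\arg(z-\zeta)=\pi\big(1+\frac{1-|\zeta|^2}{|z-\zeta|^2}\big)$, so the derivative of $\arg(g/f)$ is $\pi$ times the density of $n\rho$. Thus $n\rho$ gives mass $1$ to each open gap between roots of $f$, and mass $m-1$ to a root of multiplicity $m$. It follows that $n\rho(I)\ge N_f(I)-1$ for every arc $I$. Now apply Theorem \ref{thm:measure} to those arcs with $N_f(I_i)-n|I_i|>1$.
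\end{proof}

\end{document}
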